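\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\title{Derived categories without Rosick\'y functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Constr}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\Inj}{Inj}
\newcommand{\Der}[1]{\mathbf{D}(#1)}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
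\newcommand{\la}{\longrightarrow}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\ES}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tA}{\widetilde A}

\begin{document}

\begin{abstract}
We prove that the derived category of $\mathbb C[x,y]$ admits no Rosick\'y functor at all. More generally, we count the cones needed to build a derived category from coproducts of a set of objects, with no restriction on the size of these objects. For a regular variety of dimension $d$ over a field of cardinality $\aleph_t$, the least possible number is exactly $\min(d,t+1)$. Such a variety has a Rosick\'y functor if and only if $d\le 1$ or the field is countable. Lower bounds of the same kind hold for noetherian rings and for stable module categories of finite groups, and for some regular noetherian rings no finite number of cones suffices. All results are theorems of ZFC.
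\end{abstract}

\maketitle

% ==============================================================================
\section*{Introduction}

The purpose of this paper is to show that Rosick\'y functors fail to exist for some of the most familiar triangulated categories. These are full homological functors to abelian categories, subject to conditions recalled in Definition~\ref{def:rosicky}. Neeman~\cite{Nee2} introduced them and showed that a single one yields Brown representability both for the category and for its dual. We answer in the negative the following question, which the work of Bazzoni and \v S\v tov\'\i\v cek~\cite{BS} left open.

\begin{Prob}
Does every compactly generated triangulated category admit a Rosick\'y functor? In particular, does $\Der{\mathbb C[x,y]}$?
\end{Prob}

The obvious candidates are the $\lambda$-abelianizations $H_\lambda$, which send an object $X\in\T$ to the restriction of $\Hom_\T(-,X)$ to the $\lambda$-compact objects. If the category $\T^c$ of compact objects is countable, then $H_{\aleph_0}$ is a Rosick\'y functor by~\cite{Nee3}. For some time it was expected that $H_\lambda$ would be one for suitable large $\lambda$; see~\cite{Ros} and \cite[Conjecture 1.27]{Nee2}. This was refuted in~\cite{BS}, where it is shown that no $H_\lambda$ is full for $\mathbb C[x,y]$ or for the complex Kronecker algebra.

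That result does not decide the Problem, because a Rosick\'y functor may be based on a set of objects quite different from the $\lambda$-compact ones. Muro and Ravent\'os~\cite[\S5]{MR} described the possible candidates, and observed that a category can have a Rosick\'y functor even though no $H_\lambda$ is one. For the Kronecker algebra, ordinary cohomology will do. To the best of our knowledge, no compactly generated category was known to lack a Rosick\'y functor.

\smallskip

To exclude all candidates at once, we use an invariant which does not depend on a choice of generators. Let $\Dim\T$ be the least $m$ for which there is a set of objects such that all of $\T$ is obtained from coproducts of their shifts using summands and at most $m$ cones. This is the analogue of Rouquier's dimension~\cite{Rou} in which generators of any size are allowed. A Rosick\'y functor forces $\Dim\T\le1$. Our main result, Theorem~\ref{thm:varieties}, says that
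\[
\Dim\Der X=\min(d,\,t+1)
\]
for every regular variety $X$ of dimension $d$ over a field of cardinality $\aleph_t$. The inequality $\ge$ holds for singular varieties as well. Thus $\Dim\Der{\mathbb C[x,y]}=2$, which solves the Problem, while the equality $\Dim\Der{\mathbb C[x,y,z]}=2$ is equivalent to the continuum hypothesis. The formula may be compared with Orlov's conjecture~\cite{Or} that the bounded coherent derived category of a smooth quasi-projective variety has Rouquier dimension $d$. Its unbounded counterpart holds for $d\ge2$ precisely when $t\ge d-1$.

The lower bound is the substance of the paper. It also applies to every commutative noetherian ring, in terms of the heights and residue fields of its primes, and to the stable module category of every finite group, in terms of the $p$-rank. It produces a regular noetherian ring $R$ with $\Dim\Der R=\infty$. For regular varieties we obtain a complete list of the cases in which a Rosick\'y functor exists (Theorem~\ref{thm:rosicky}).

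\smallskip

The dependence on $t$ goes back to the computations of projective dimensions by Kaplansky~\cite{Kap} and Osofsky~\cite{Os}, which were brought to bear on derived categories in~\cite{Nee3,Bel,ChKN}. Those arguments use modules no larger than the ring, and such modules can simply be added to the generating set. The Walker modules used in~\cite{BS} are arbitrarily large, but they live over a hereditary ring, where one cone always suffices. We need both features together. Over a polynomial ring in one variable we construct extensions which are split by every map to a prescribed object. The construction is a simple form of Shelah's Black Box (see~\cite{Sh} and \cite[Chapter XIII]{EM}), on a tree whose height we are free to choose. We then multiply $n$ such extensions, one for each variable, as is done with small extensions in the lower bounds of~\cite{Rou,Opp}. The main new point is that the product is nonzero when the trees have heights $\aleph_0,\aleph_1,\dots,\aleph_{n-1}$, however wide they are.

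\smallskip

The paper is arranged as follows. Section~\ref{sec:dim} defines $\Dim$ and collects the upper bounds, which are standard. The extensions are constructed in Section~\ref{sec:trees} and multiplied in Section~\ref{sec:lower}. Section~\ref{sec:examples} treats rings, varieties and groups. Section~\ref{sec:conseq} returns to Rosick\'y functors and to purity, and ends with a case which we could not decide.

% ==============================================================================
\section{Generation by arbitrary sets of objects}
\label{sec:dim}

Throughout, $\T$ is a triangulated category with coproducts. For an object $G\in\T$, let $\Add G$ be the class of summands of coproducts of shifts of $G$. If $\T$ has products, $\Prod G$ is defined dually. We use the same notation for a set of objects, which for the purpose of $\Add$ may always be replaced by its coproduct.

Let $\X$ be a class of objects closed under shifts and summands. Put $\gen\X1=\X$, and let $\gen\X{n+1}$ consist of the summands of the objects $Z$ occurring in triangles
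\[
Z'\la Z\la Z''\la Z'[1],\qquad Z'\in\gen\X n,\quad Z''\in\X.
\]
By the octahedral axiom, one obtains the same class if the roles of $Z'$ and $Z''$ are exchanged.

\begin{Def}
The \emph{big dimension} $\Dim\T$ is the least $m\ge0$ such that $\T=\gen{\Add G}{m+1}$ for some object $G\in\T$. If there is no such $m$, we put $\Dim\T=\infty$.
\end{Def}

\begin{Lem}\label{lem:functor}
Let $U\colon\T\to\T'$ be an exact functor preserving coproducts. Then $U$ sends $\gen{\Add G}n$ into $\gen{\Add UG}n$. If every object of $\T'$ is a summand of an object in the image of $U$, then $\Dim\T'\le\Dim\T$.
\end{Lem}

\begin{proof}
The first claim follows by induction on $n$, and the second follows from the first.
\end{proof}

A morphism $f\colon M\to N$ is an \emph{$\X$-coghost} if $gf=0$ for all morphisms $g\colon N\to X$ with $X\in\X$. Our lower bounds rest on the well known coghost lemma; cf.~\cite{Chr,Rou}.

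\begin{Lem}\label{lem:coghost}
If $f_1,\dots,f_n$ are composable $\X$-coghosts, then $gf_n\cdots f_1=0$ for every morphism $g$ whose target lies in $\gen\X n$.
\end{Lem}

\begin{proof}
The case $n=1$ is the definition. For $n>1$ we may assume that the target $Z$ of $g$ sits in a triangle $Z'\to Z\to Z''\to Z'[1]$ with $Z'\in\gen\X{n-1}$ and $Z''\in\X$. The composite of $gf_n$ with $Z\to Z''$ vanishes. So $gf_n$ factors through $Z'$, and induction applies.
\end{proof}

There are two sources of upper bounds, the size of $\T^c$ and homological dimension.

\begin{Prop}\label{prop:upper}
\hfill
\begin{enumerate}
\item Suppose that $\T$ is compactly generated and a skeleton of $\T^c$ has at most $\aleph_t$ morphisms, where $t<\omega$. Then $\T=\gen{\Add\T^c}{t+2}$, so $\Dim\T\le t+1$.
\item If $\A$ is a locally noetherian Grothendieck category in which every object has injective dimension at most $d$, then $\Dim\Der\A\le d$.
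\end{enumerate}
\end{Prop}

\begin{proof}
(1) The $\T^c$-module $H_{\aleph_0}X$ is flat for every $X\in\T$. A flat module over a small additive category with at most $\aleph_t$ morphisms has projective dimension at most $t+1$; see~\cite{Sim} and \cite[\S11]{Bel}. So it suffices to show that $X\in\gen{\Add\T^c}{m+1}$ if $H_{\aleph_0}X$ has projective dimension at most $m$. For $m=0$ this holds because $H_{\aleph_0}$ reflects isomorphisms and identifies $\Add\T^c$ with the projective modules. For $m>0$, choose a morphism $P\to X$ with $P\in\Add\T^c$ which $H_{\aleph_0}$ sends to an epimorphism, and apply induction to its fibre.

(2) Let $E$ be the coproduct of a representative set of indecomposable injectives. Every injective object is a coproduct of these, so a complex $I$ of injectives with zero differential lies in $\Add E$. Moreover, $I$ is homotopically injective and
\[
\Hom_{\Der\A}(X,I)=\prod_n\Hom_\A(H^nX,I^n).
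\]
Hence every complex $X$ has a morphism to such an $I$ which is injective on cohomology, and we may take it to be an isomorphism if all $H^nX$ are injective. Otherwise, passing to the cone lowers the supremum of the injective dimensions of the cohomology objects. By induction, $X\in\gen{\Add E}{d+1}$.
\end{proof}

% ==============================================================================
\section{Extensions indexed by the branches of a tree}
\label{sec:trees}

In this section $k$ is a commutative ring, $\kappa$ is an infinite regular cardinal, and all modules are over $k[z]$. We start from a small extension and enlarge its kernel.

\begin{Def}\label{def:datum}
A \emph{$\kappa$-datum} is an exact sequence
\[
0\la P\la\tA\la A\la0,\qquad P=\bigoplus_{\alpha<\kappa}Q_\alpha,
\]
together with homomorphisms $\pi_\alpha\colon\tA\to Q_\alpha$ extending the projections $P\to Q_\alpha$. We require that $A$ and all $Q_\alpha$ be flat over $k$.
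\end{Def}

We need two examples. In both, $A$ is a localization of $k[z]$, and we single out an element $y\in\tA$ mapping to $1\in A$.

\begin{Ex}\label{ex:adic}
Let $\kappa=\aleph_0$ and $A=k[z,z^{-1}]$. Let $\tA$ be free on $y_0,y_1,\dots$, and send $y_m$ to $z^{-m}$. The kernel is free on the elements $y_\alpha-zy_{\alpha+1}$, so we can take $Q_\alpha=k[z]$. Define $\pi_\alpha(y_m)=z^{\alpha-m}$ for $m\le\alpha$ and $\pi_\alpha(y_m)=0$ for $m>\alpha$. These maps extend the projections. For $y=y_0$ we have
\[
\pi_\alpha(y)=z^\alpha.
\]
\end{Ex}

\begin{Ex}\label{ex:points}
Let $(b_\alpha\mid\alpha<\kappa)$ be elements of $k$ such that $b_\alpha-b_\beta$ is a unit for $\alpha\ne\beta$. Put $Q_\alpha=k[z]/(z-b_\alpha)$, and let $A$ be obtained from $k[z]$ by inverting all $z-b_\alpha$. Each $z-b_\beta$ is invertible in the ring $\prod Q_\alpha/\bigoplus Q_\alpha$, so there is a $k[z]$-algebra homomorphism from $A$ to this ring. Let $\tA\subseteq A\times\prod Q_\alpha$ be its pullback along the quotient map, and let $\pi_\alpha$ be the $\alpha$-th coordinate. For $y=(1,(1)_\alpha)$ we have
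\[
\pi_\alpha(y)=1\in Q_\alpha.
\]
\end{Ex}

\begin{Constr}\label{constr:tree}
Fix a $\kappa$-datum and an infinite cardinal $\lambda$. Let $\Pi$ be the set of pairs $(i,j)\in\lambda\times\lambda$ with $i\ne j$. Let $\B=\Pi^\kappa$ be the set of all functions $\sigma\colon\kappa\to\Pi$, which we call \emph{branches}. For $\alpha<\kappa$ put
\[
V_\alpha=Q_\alpha\oplus\bigoplus_{(s,i)\in\Pi^\alpha\times\lambda}Q_\alpha,
\]
and write $e_*$ and $e_{s,i}$ for the inclusions of the summands. Let $V=\bigoplus_{\alpha<\kappa}V_\alpha$. Define $\iota_*\colon P\to V$ to be $e_*$ on each $Q_\alpha$. For a branch $\sigma$, define $\iota_\sigma\colon P\to V$ by
\[
\iota_\sigma|_{Q_\alpha}=e_*+e_{\sigma|\alpha,\,i}-e_{\sigma|\alpha,\,j},
\qquad\text{where }\sigma(\alpha)=(i,j).
\]
Take one copy of the datum for each $\sigma\in\B\cup\{*\}$, and push out the direct sum of these sequences along $(\iota_\sigma)$. The result is an exact sequence
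\[
0\la V\la W\la A^{(\B\cup\{*\})}\la0,
\]
with homomorphisms $c_\sigma\colon\tA\to W$ extending $\iota_\sigma$. Let $p\colon W\to A$ be the component at $*$, and let $Y$ be its kernel. Then
\[
Y=V+\sum_{\sigma\in\B}c_\sigma(\tA).
\]
The module $Y$ is flat over $k$, being an extension of $A^{(\B)}$ by $V$. We denote by
\[
\eta\colon A\la Y[1]
\]
the class in $\Der{k[z]}$ of the exact sequence $0\to Y\to W\xrightarrow{p}A\to0$. Note that $pc_*$ is the given map $\tA\to A$.
\end{Constr}

The first property of $\eta$ depends only on the width $\lambda$ of the tree.

\begin{Lem}\label{lem:predict}
Let $\Phi\colon\Der{k[z]}\to\T$ be an exact functor preserving coproducts. Let $G\in\T$ be an object with $|\Hom_\T(\Phi Q_\alpha,G)|<\lambda$ for all $\alpha<\kappa$. Then $g[1]\circ\Phi\eta=0$ for every $g\colon\Phi Y\to G$.
\end{Lem}

\begin{proof}
We regard $\iota_*$, $\iota_\sigma$ and $e_{s,i}$ as maps to $Y$. Let $\delta\colon A\to P[1]$ be the class of the datum. The map $c_*$ shows that $\eta=\iota_*[1]\circ\delta$. For a branch $\sigma$, the map $\iota_\sigma$ extends to $c_\sigma\colon\tA\to Y$, so $\iota_\sigma[1]\circ\delta=0$. Hence
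\begin{equation}\label{eq:eta}
\eta=(\iota_*-\iota_\sigma)[1]\circ\delta\qquad\text{for every }\sigma\in\B.
\end{equation}
Given $g$, we construct a branch by transfinite recursion. Suppose that $s=\sigma|\alpha$ has been defined. The $\lambda$ morphisms $g\circ\Phi e_{s,i}\colon\Phi Q_\alpha\to G$ cannot all be distinct. Let $\sigma(\alpha)$ be a pair $(i,j)\in\Pi$ for which two of them agree. For the resulting branch, $g\circ\Phi(\iota_*-\iota_\sigma)$ vanishes on every summand $\Phi Q_\alpha$ of the coproduct $\Phi P$. It is therefore zero, and we conclude by~\eqref{eq:eta}.
\end{proof}

The second property depends only on the height $\kappa$.

\begin{Lem}\label{lem:separate}
Let $Y'\subseteq Y$ be a submodule generated by fewer than $\kappa$ elements. Then there are $\alpha<\kappa$ and a homomorphism $\pi\colon W\to Q_\alpha$ such that $\pi(Y')=0$ and $\pi c_*=\pi_\alpha$.
\end{Lem}

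\begin{proof}
Write each generator of $Y'$ as an element of $V$ plus a finite sum of elements of the modules $c_\sigma(\tA)$, $\sigma\in\B$. Let $\B'$ be the set of branches used, so $|\B'|<\kappa$. Since $\kappa$ is regular, there is $\alpha<\kappa$ such that
\begin{itemize}
\item all the elements of $V$ used have zero component in $V_\alpha$, and
\item the restrictions $\sigma|\alpha$, for $\sigma\in\B'$, are pairwise distinct.
\end{itemize}
By the universal property of the pushout, the projection $V\to V_\alpha$ extends to a map $\rho\colon W\to V_\alpha$ with $\rho c_\sigma=\iota_\sigma|_{Q_\alpha}\circ\pi_\alpha$ for all $\sigma\in\B\cup\{*\}$.

Define $r\colon V_\alpha\to Q_\alpha$ as follows. Put $re_*=1$. For $\sigma\in\B'$ with $\sigma(\alpha)=(i,j)$, put $re_{\sigma|\alpha,i}=-1$. Let $r$ vanish on all other summands. As the restrictions $\sigma|\alpha$ are distinct and $i\neq j$, we have $re_{\sigma|\alpha,j}=0$. Hence $r\iota_\sigma|_{Q_\alpha}=0$ for each $\sigma\in\B'$, and $\pi=r\rho$ has the required properties.
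\end{proof}

% ==============================================================================
\section{A lower bound over polynomial rings}
\label{sec:lower}

Fix a commutative ring $k$, an integer $n\ge1$, and the polynomial ring $R=k[x_1,\dots,x_n]$. If $n\ge2$, we assume given a subset $\Omega\subseteq k$ of cardinality $\aleph_{n-1}$ in which the difference of any two distinct elements is a unit. For $a=(a_2,\dots,a_n)\in\Omega^{n-1}$, put
\[
R_a=R/(x_2-a_2x_1,\dots,x_n-a_nx_1)\cong k[x_1].
\]
This is the coordinate ring of a line through the origin. If $n=1$, then $a$ is the empty tuple and $R_a=R$.

\begin{Def}\label{def:nondeg}
Let $L\in\Der R$ and $\ell\in H^0L$. Write $\ell_a$ for the image of $\ell$ in $H^0(R_a\Lot_RL)$. We call $\ell$ \emph{nondegenerate} if
\[
x_1^m\ell_a\notin x_1^{m+1}H^0(R_a\Lot_RL)
\qquad\text{for all }a\in\Omega^{n-1}\text{ and }m\ge0.
\]
\end{Def}

The basic example is $1\in R$ for $k\ne0$. In general we view $\ell$ as a morphism $R\to L$, which gives a natural transformation $1\otimes\ell\colon M\to M\Lot_RL$.

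We shall work on a chart of the blow-up of the origin. Let $S=k[z_1,\dots,z_n]$, made into an $R$-algebra by
\[
x_1\mapsto z_1,\qquad x_j\mapsto z_1z_j\quad(2\le j\le n).
\]
Then $R[x_1^{-1}]=S[z_1^{-1}]$, and $x_j-bx_1$ acts on $S$-modules as $z_1(z_j-b)$. Complexes of $S$-modules are regarded as objects of $\Der R$ without further mention. We write $\boxtimes$ for the derived tensor product over $k$ of complexes over polynomial rings in disjoint sets of variables. It agrees with the ordinary one when all factors but at most one are $k$-flat modules.

\begin{Constr}\label{constr:product}
Put $\kappa_j=\aleph_{j-1}$. Over $k[z_1]$, take the $\kappa_1$-datum of Example~\ref{ex:adic}. Over $k[z_j]$ with $j\ge2$, take the $\kappa_j$-datum of Example~\ref{ex:points}, formed with $\kappa_j$ distinct elements of $\Omega$. Given infinite cardinals $\lambda_1,\dots,\lambda_n$, Construction~\ref{constr:tree} yields exact sequences
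\[
0\la Y_j\la W_j\la A_j\la0
\]
with classes $\eta_j\colon A_j\to Y_j[1]$. Put $A_{\le j}=A_1\boxtimes\dots\boxtimes A_j$ and $Y_{\le j}=Y_1\boxtimes\dots\boxtimes Y_j$. Define morphisms $\psi_j\colon A_{\le j}\to Y_{\le j}[j]$ in $\Der{k[z_1,\dots,z_j]}$ by $\psi_0=1_k$ and
\[
\psi_j=(Y_{\le j-1}\boxtimes\eta_j)[j-1]\circ(\psi_{j-1}\boxtimes A_j).
\]
\end{Constr}

The following is the key step. It holds for every choice of the $\lambda_j$.

\begin{Prop}\label{prop:nonzero}
If $\ell\in H^0L$ is nondegenerate, then the composite
\[
A_{\le n}\xrightarrow{\ \psi_n\ }Y_{\le n}[n]\xrightarrow{\ 1\otimes\ell\ }(Y_{\le n}\Lot_RL)[n]
\]
is nonzero in $\Der R$.
\end{Prop}

\begin{proof}
We may assume that $L$ is a homotopically flat complex. For $1\le j\le n$ and $a=(a_{j+1},\dots,a_n)\in\Omega^{n-j}$, let
\[
q_a\colon k[z_{j+1},\dots,z_n]\la k_a=k[z_{j+1},\dots,z_n]/(z_i-a_i\mid i>j)
\]
be the quotient map. Consider the following statement.
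\begin{itemize}
\item[$(*_j)$] For some $a\in\Omega^{n-j}$, the morphism
\[
(1\otimes\ell)\circ(\psi_j\boxtimes q_a)\colon\
A_{\le j}\boxtimes k[z_{j+1},\dots,z_n]\la\big((Y_{\le j}\boxtimes k_a)\otimes_RL\big)[j]
\]
is zero in $\Der R$.
\end{itemize}
We must refute $(*_n)$. We show that $(*_j)$ implies $(*_{j-1})$ for $j\ge2$, and that $(*_1)$ is impossible. The two arguments begin in the same way.

\smallskip
\emph{Step 1: comparing two lifts.} Assume that $(*_j)$ holds with the tuple $a$. We drop the index $j$ from $z_j,\kappa_j,A_j,Y_j,W_j,\eta_j$. Define exact functors $B,C\colon\Der{k[z]}\to\Der R$ by
\begin{align*}
B(N)&=A_{\le j-1}\boxtimes N\boxtimes k[z_{j+1},\dots,z_n],\\
C(N)&=\big((Y_{\le j-1}\boxtimes N\boxtimes k_a)\otimes_RL\big)[j-1].
\end{align*}
The morphisms $\theta_N=(1\otimes\ell)\circ(\psi_{j-1}\boxtimes N\boxtimes q_a)$ form a natural transformation $B\to C$. By the definition of $\psi_j$, our assumption says that $C(\eta)\circ\theta_A=0$. From the triangle
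\[
C(Y)\la C(W)\xrightarrow{\ C(p)\ }C(A)\xrightarrow{\ C(\eta)\ }C(Y)[1]
\]
we obtain $s\colon B(A)\to C(W)$ with $C(p)s=\theta_A$.

Let $u\colon k[z]\to A$ be the localization map, and let $c\colon k[z]\to W$ send $1$ to $c_*(y)$. Then $pc=u$. The morphism
\[
d=s\circ B(u)-C(c)\circ\theta_{k[z]}\colon\ B(k[z])\la C(W)
\]
satisfies $C(p)d=\theta_AB(u)-C(u)\theta_{k[z]}=0$. Hence $d$ factors through $C(Y)$.

\smallskip
\emph{Step 2: the source is small.} If $j\ge2$, put $B_0=B(k[z])$ and let $v$ be its identity. If $j=1$, put $B_0=R$ and let $v\colon R\to S=B(k[z])$ be the structure map. We claim that $B_0$ has a free resolution over $R$ with fewer than $\kappa$ basis elements in total.

This is clear for $j=1$. For $j\ge2$, the module $B_0$ is the localization of $R$ at $x_1$ and at the elements $x_i-bx_1$, where $2\le i<j$ and $b$ runs over the $\kappa_i$ elements used in the $i$-th datum. So $B_0$ is a direct limit of at most $\aleph_{j-2}$ copies of $R$. The standard resolution of this direct limit has one basis element for each finite chain of indices. There are at most $\aleph_{j-2}<\kappa$ such chains, which proves the claim.

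Consequently, $\Hom_{\Der R}(B_0,-)$ commutes with $\kappa$-directed colimits of complexes. The complex $C(Y)$ is the $\kappa$-directed colimit of the complexes $C(Y')$, where $Y'$ runs over the submodules of $Y$ generated by fewer than $\kappa$ elements. Therefore $dv$ factors through $C(Y')\to C(W)$ for one such $Y'$. Choose $\alpha$ and $\pi\colon W\to Q_\alpha$ as in Lemma~\ref{lem:separate}. Then $C(\pi)dv=0$, that is,
\begin{equation}\label{eq:slice}
C(\pi c)\circ\theta_{k[z]}\circ v=C(\pi)\circ s\circ B(u)\circ v.
\end{equation}
Here $\pi c\colon k[z]\to Q_\alpha$ sends $1$ to $\pi_\alpha(y)$.

\smallskip
\emph{Step 3: the case $j\ge2$.} Now $Q_\alpha=k[z]/(z-b)$ for some $b\in\Omega$, and $\pi c$ is the quotient map. The element $x_j-bx_1\in R$ acts as $z_1(z_j-b)$. It is invertible on $B(A)$, which has both $A_1$ and $A_j$ among its factors, and it is zero on $C(Q_\alpha)$. Since $\Der R$ is $R$-linear, every morphism $B(A)\to C(Q_\alpha)$ vanishes. In particular $C(\pi)s=0$. So the left hand side of~\eqref{eq:slice} is zero, which is statement $(*_{j-1})$ for the tuple $(b,a_{j+1},\dots,a_n)$.

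\smallskip
\emph{Step 4: the case $j=1$.} Now $Q_\alpha=k[z]$ and $\pi c$ is multiplication by $z^\alpha$. As an $R$-module, $k[z_1]\boxtimes k_a$ is $R_a$. Thus~\eqref{eq:slice} is an equality in $H^0(R_a\Lot_RL)$, and its left hand side is $x_1^\alpha\ell_a$. Its right hand side is a morphism from $R$ which factors through $B(A)=R[x_1^{-1}]$, so it is divisible by $x_1^{\alpha+1}$. This contradicts the nondegeneracy of $\ell$.
\end{proof}

It remains to choose the widths of the trees.

\begin{Thm}\label{thm:lower}
Let $k$, $\Omega$ and $R=k[x_1,\dots,x_n]$ be as above, and let $L\in\Der R$ be a complex with a nondegenerate class in $H^0L$. Then for every $G\in\Der R$ there is an $R$-module $M$ such that
\[
M\Lot_RL\notin\gen{\Add G\cup\Prod G}n.
\]
\end{Thm}

\begin{proof}
Put $\X=\Add G\cup\Prod G$. In the notation of Construction~\ref{constr:product}, let
\[
\Phi_j(N)=Y_{\le j-1}\boxtimes N\boxtimes A_{j+1}\boxtimes\dots\boxtimes A_n.
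\]
This is an exact functor $\Der{k[z_j]}\to\Der R$ preserving coproducts. Up to sign, $\psi_n$ is the composite of the morphisms $\Phi_j(\eta_j)[j-1]$ for $j=1,\dots,n$. Both $\Phi_j$ and the module $\Phi_j(A_j)$ depend only on $\lambda_1,\dots,\lambda_{j-1}$. We choose the $\lambda_j$ one after another so that $\Phi_j(\eta_j)$ is an $\X$-coghost.

Suppose that $\lambda_1,\dots,\lambda_{j-1}$ have been chosen. Take an infinite cardinal $\mu$ such that $\Phi_j(A_j)$ has a free resolution with at most $\mu$ basis elements. Put
\[
G'=\bigoplus_{m\in\mathbb Z}G[m]^{(\mu)},
\]
so that $G'\cong G'[1]$. Choose an infinite $\lambda_j$ larger than all the cardinals $|\Hom(\Phi_jQ_\alpha,G')|$, $\alpha<\kappa_j$. By Lemma~\ref{lem:predict}, we have $g\circ\Phi_j(\eta_j)=0$ whenever the target of $g$ is a summand of $G'$. The same then holds if the target is a product of shifts of $G$.

Finally, suppose that the target of $g$ is an arbitrary coproduct of shifts of $G$. By the choice of $\mu$, the morphism $g\circ\Phi_j(\eta_j)$ factors through a subcoproduct with at most $\mu$ terms. It is therefore zero as soon as its composite with the projection onto that subcoproduct is zero. This is the case, because the subcoproduct is a summand of $G'$. Hence $\Phi_j(\eta_j)$ is an $\X$-coghost.

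Now $\psi_n$ is a composite of $n$ $\X$-coghosts, and $(1\otimes\ell)\psi_n\ne0$ by Proposition~\ref{prop:nonzero}. By Lemma~\ref{lem:coghost}, the module $M=Y_{\le n}$ has the required property.
\end{proof}

\begin{Cor}\label{cor:dg}
Let $\Lambda$ be a dg algebra over $R=k[x_1,\dots,x_n]$ such that $1\in H^0\Lambda$ is nondegenerate. Then $\Dim\Der\Lambda\ge n$.
\end{Cor}

\begin{proof}
The restriction functor $\Der\Lambda\to\Der R$ is exact and preserves coproducts, and its image contains all the objects $M\Lot_R\Lambda$. So $\Der\Lambda=\gen{\Add G}n$ would contradict Theorem~\ref{thm:lower}, by Lemma~\ref{lem:functor}.
\end{proof}

% ==============================================================================
\section{Rings, varieties and finite groups}
\label{sec:examples}

For a field $K$, let $t(K)$ be the ordinal $t$ with $\max(|K|,\aleph_0)=\aleph_t$. In particular, $t(K)=0$ if and only if $K$ is countable, which for us includes finite. We denote the residue field at a prime $\pp$ by $K(\pp)$.

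\begin{Thm}\label{thm:noetherian}
Let $\Lambda$ be a ring which is finitely generated as a module over a central noetherian subring $Z$. Then for every prime ideal $\pp$ of $Z$,
\[
\Dim\Der\Lambda\ge\min\big(\operatorname{ht}\pp,\ t(K(\pp))+1\big).
\]
\end{Thm}

\begin{proof}
Let $n$ be the right hand side; we may assume $n\ge1$. The localization functor $\Der\Lambda\to\Der{\Lambda_\pp}$ is essentially surjective. By Lemma~\ref{lem:functor}, we may therefore assume that $Z$ is local with maximal ideal $\pp$.

We apply Corollary~\ref{cor:dg} with $k=Z$. If $n\ge2$, the residue field has at least $\aleph_{n-1}$ elements, and we take for $\Omega$ a set of lifts of $\aleph_{n-1}$ of them. Let $x_1,\dots,x_n$ act on $\Lambda$ through elements $f_1,\dots,f_n$ which form part of a system of parameters of $Z$. For $a\in\Omega^{n-1}$, put
\[
I=(f_2-a_2f_1,\dots,f_n-a_nf_1)\subseteq Z.
\]
Then $H^0(R_a\Lot_R\Lambda)=\Lambda/I\Lambda$. By the principal ideal theorem, $\dim Z/I\ge\dim Z-n+1$. On the other hand, $I+(f_1)=(f_1,\dots,f_n)$ has a quotient of dimension $\dim Z-n$. So $f_1$ is not nilpotent in $Z/I$. Since $\Lambda$ is a faithful finitely generated $Z$-module, $\Lambda/I\Lambda$ has the same support as $Z/I$. Hence $f_1$ is not nilpotent in $\Lambda/I\Lambda$ either.

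If $f_1^m\in f_1^{m+1}(\Lambda/I\Lambda)$, then $f_1^m(\Lambda/I\Lambda)=f_1^{m+1}(\Lambda/I\Lambda)$. This module would be zero by Nakayama's lemma, a contradiction. Thus $1$ is nondegenerate.
\end{proof}

By a \emph{variety} we mean a nonempty separated scheme of finite type over a field. We write $\Der X$ for the unbounded derived category of quasi-coherent sheaves on $X$. We can now prove the main result.

\begin{Thm}\label{thm:varieties}
Let $X$ be a variety of dimension $d$ over a field $K$, and put $t=t(K)$. Then
\[
\Dim\Der X\ge\min(d,\,t+1).
\]
Equality holds if $X$ is regular, and also for arbitrary $X$ if $t<d$.
\end{Thm}

\begin{proof}
Choose a closed point whose local ring has dimension $d$, and an affine open neighbourhood $j\colon U\to X$ of it. The functor $j^*$ preserves coproducts, and it is essentially surjective since $j^*\mathbf Rj_*\cong\mathrm{id}$. The residue field at the point is a finite extension of $K$. So the inequality follows from Lemma~\ref{lem:functor} and Theorem~\ref{thm:noetherian}.

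The category $\Der X$ is generated by a single perfect complex, and its compact objects are the perfect complexes~\cite{BvdB}. Morphism groups between perfect complexes have at most $\aleph_t$ elements, as one sees on a finite affine cover. The compact objects form the thick closure of the generator, so a skeleton of $\Der X^c$ has at most $\aleph_t$ morphisms. If $t$ is finite, Proposition~\ref{prop:upper}(1) gives $\Dim\Der X\le t+1$.

The category of quasi-coherent sheaves on $X$ is locally noetherian, and its injective objects are detected on stalks~\cite[\S II.7]{Har}. If $X$ is regular, every object therefore has injective dimension at most $d$. Proposition~\ref{prop:upper}(2) then gives $\Dim\Der X\le d$.
\end{proof}

\begin{Ex}\label{ex:CH}
We have $\Dim\Der X=2$ for every smooth complex surface $X$. For a smooth complex threefold, $\Dim\Der X$ is $2$ if the continuum hypothesis holds and $3$ otherwise. The equality $\Dim\Der X=\dim X$ holds for all smooth complex varieties if and only if $2^{\aleph_0}>\aleph_\omega$.
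\end{Ex}

\begin{Ex}\label{ex:beilinson}
The Beilinson algebra $\End\big(\bigoplus_{i=0}^d\mathcal O(i)\big)$ of $\mathbb P^d_K$ is derived equivalent to $\mathbb P^d_K$ by~\cite{Bei}. Its derived category thus has big dimension $\min(d,t(K)+1)$. For $d=2$ this algebra has dimension $15$ over $K$.
\end{Ex}

\begin{Ex}\label{ex:nagata}
Let $K$ be a field of cardinality $\aleph_\omega$. Nagata's example~\cite[Appendix A1]{Nag} is a localization $Z$ of $K[x_1,x_2,\dots]$ which is regular and noetherian and has primes of unbounded height. By Theorem~\ref{thm:noetherian}, $\Dim\Der Z=\infty$. No ring of smaller cardinality has this property, by Proposition~\ref{prop:upper}(1).
\end{Ex}

We turn to modular representations.

\begin{Thm}\label{thm:groups}
Let $K$ be a field of characteristic $p$ and $\Gamma$ a finite group of $p$-rank $r\ge1$. Then the stable category of all $K\Gamma$-modules satisfies
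\[
\Dim\StMod K\Gamma\ge\min(r-1,\,t(K)+1).
\]
Equality holds for $p=2$ and $\Gamma=(\mathbb Z/2)^r$.
\end{Thm}

\begin{proof}
Let $n$ be the right hand side. Every module over a subgroup is a summand of a restricted module. So for the inequality we may assume that $\Gamma=(\mathbb Z/p)^r$ and $n\ge1$.

Let $I$ be an injective resolution of the trivial module and $\E=\End^\bullet(I)$. We use two facts from~\cite{BK,Kr}. The functor $\Hom^\bullet(I,-)$ is an equivalence $\mathbf K(\Inj K\Gamma)\to\Der\E$. The category $\StMod K\Gamma$ is equivalent to the quotient of $\mathbf K(\Inj K\Gamma)$ by the localizing subcategory generated by $K\Gamma$. By the K\"unneth formula we may replace $\E$ by $\E_1^{\otimes r}$, where $\E_1$ is the corresponding dg algebra for $\mathbb Z/p$.

The graded commutative ring $H^*\E_1$ is free over a polynomial subring $K[w]$ with $\deg w=2$, on the basis $1,\xi$ with $\deg\xi=1$. A cocycle representing $w$ gives a map of dg algebras $K[w]\to\E_1$. This makes $\E_1$ a dg bimodule over $K[w]$, that is, a dg module over $K[w,w']$. The diagonal bimodule $K[w]$ is the cone of multiplication by $w-w'$, and $w-w'$ annihilates $\xi$. So there is a morphism $K[w][-1]\to\E_1$ in $\Der{K[w,w']}$ sending $1$ to $\xi$. It follows that $\E_1\cong K[w]\oplus K[w][-1]$ in that category. Taking tensor powers, we get a map of dg algebras
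\[
\Delta=K[w_1,\dots,w_r]\la\E
\]
such that $\Delta$ is a summand of $\E$ in the derived category of $\Delta$-bimodules. Hence every dg $\Delta$-module $N$ is a summand of the restriction of $N\Lot_\Delta\E$.

Put $\Lambda=\Delta[w_r^{-1}]$ and consider the composite
\[
\mathbf K(\Inj K\Gamma)\simeq\Der\E\la\Der\Delta\la\Der\Lambda.
\]
It is exact and preserves coproducts, and every object of $\Der\Lambda$ is a summand of an object in its image. It annihilates $K\Gamma$, since $\Ext^*_{K\Gamma}(K,K\Gamma)$ is one-dimensional. So it factors through $\StMod K\Gamma$, and $\Dim\StMod K\Gamma\ge\Dim\Der\Lambda$. Now $\Lambda$ is a dg algebra with zero differential over $K[x_1,\dots,x_n]$, where $x_i=w_i/w_r$. It is free as a module, with $1$ among its basis elements. Corollary~\ref{cor:dg} gives $\Dim\Der\Lambda\ge n$.

Finally, let $p=2$ and $\Gamma=(\mathbb Z/2)^r$. Every module is the direct sum of a projective module and a module of Loewy length at most $r$. Hence $\StMod K\Gamma=\gen{\Add K}r$. The bound $t(K)+1$ comes from Proposition~\ref{prop:upper}(1).
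\end{proof}

% ==============================================================================
\section{Consequences for Rosick\'y functors}
\label{sec:conseq}

We first recall the definition from~\cite{Nee2}; see also~\cite[\S5]{MR}.

\begin{Def}\label{def:rosicky}
Let $\T$ be a triangulated category and $\A$ an abelian category, both with products and coproducts. A homological functor $H\colon\T\to\A$ is a \emph{Rosick\'y functor} if the following hold.
\begin{enumerate}
\item $H$ is full, reflects isomorphisms, and preserves products and coproducts.
\item There is a set $\PP\subseteq\T$, closed under shifts, such that the objects $HP$ with $P\in\PP$ form a set of projective generators of $\A$.
\item The map $\Hom_\T(P,X)\to\Hom_\A(HP,HX)$ is bijective for all $P\in\PP$ and $X\in\T$.
\item There is a regular cardinal $\alpha$ such that each $P\in\PP$ is \emph{$\alpha$-small}: every morphism from $P$ to a coproduct factors through a subcoproduct with fewer than $\alpha$ terms.
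\end{enumerate}
\end{Def}

The link with the big dimension is an argument of Neeman~\cite[Lemma 4.1]{Nee3}, which we repeat.

\begin{Lem}\label{lem:rosicky}
If $\T$ has a Rosick\'y functor, then $\Dim\T\le1$.
\end{Lem}

\begin{proof}
Let $X\in\T$. By (1)--(3), a projective presentation of $HX$ lifts to morphisms $P_1\to P_0\to X$ with zero composite and $P_0,P_1\in\Add\PP$. Let $N$ be the cone of $P_1\to P_0$. The morphism $P_0\to X$ factors through some $f\colon N\to X$. Since $HX$ is the cokernel of $HP_1\to HP_0$, the map $HP_0\to HN$ induces a section of $Hf$. By fullness this section is $Hg$ for some $g\colon X\to N$. Then $H(fg)$ is the identity, so $fg$ is invertible. Thus $X$ is a summand of $N$ and lies in $\gen{\Add\PP}2$.
\end{proof}

For regular curves, which may be projective, we obtain Rosick\'y functors from the injective sheaves.

\begin{Prop}\label{prop:curves}
If $X$ is a regular variety of dimension at most one, then $\Der X$ has a Rosick\'y functor.
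\end{Prop}

\begin{proof}
We use the following result from~\cite[\S1]{MR}. Let $\C$ be an essentially small class of $\alpha$-small objects in a well generated category $\T$, closed under shifts and under coproducts with fewer than $\alpha$ terms. Call a morphism \emph{$\C$-epic} if $\Hom_\T(P,-)$ makes it surjective for all $P\in\C$. Assume that $\C$ generates $\T$ and that coproducts of $\C$-epic morphisms are $\C$-epic. Then $H\colon N\mapsto\Hom_\T(-,N)|_\C$, with values in the functors taking coproducts with fewer than $\alpha$ terms to products, satisfies all of Definition~\ref{def:rosicky} with $\PP=\C$, except possibly fullness.

Let $E$ be the coproduct of the indecomposable injective quasi-coherent sheaves. Choose an uncountable regular $\alpha$ such that $E$ is $\alpha$-small in $\Der X$. Let $\C$ consist of the coproducts of fewer than $\alpha$ shifts of $E$.

The category of quasi-coherent sheaves is hereditary. So every complex is the coproduct of its shifted cohomology sheaves, and the sum of the images of all maps from $E$ to a given sheaf is injective. Hence every $N\in\Der X$ has the form $\bigoplus_m(I_m\oplus M_m)[-m]$, with $I_m$ injective and $\Hom(E,M_m)=0$. Injective resolutions $0\to M_m\to J_m^0\to J_m^1\to0$ give a triangle
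\begin{equation}\label{eq:triangle}
P_1\la P_0\overset{q}\la N\la P_1[1],
\end{equation}
where
\[
P_1=\bigoplus_mJ^0_m[-m-1],\qquad P_0=\bigoplus_m\big(I_m[-m]\oplus J^1_m[-m-1]\big)
\]
both lie in $\Add E$. The maps $\Hom(E,J^0_m)\to\Hom(E,J^1_m)$ are injective, so $q$ is $\C$-epic.

Injectivity and the condition $\Hom(E,M)=0$ are both preserved by coproducts of sheaves. A coproduct of triangles of the form~\eqref{eq:triangle} is therefore again of that form. Given $\C$-epic morphisms $N_i'\to N_i$, each $q_i$ lifts to $N_i'$, and $\bigoplus q_i$ is $\C$-epic. So $\bigoplus N'_i\to\bigoplus N_i$ is $\C$-epic.

If there are no nonzero morphisms from $\C$ to $N$, then $I_m=0$ and $\Ext^1(E,M_m)=0$. The resolution of $M_m$ then splits, so $M_m$ is injective and hence zero. Thus $\C$ generates.

It remains to prove fullness. Given $\varphi\colon HN\to HN'$, we have $\varphi\circ Hq=Hg$ for some $g\colon P_0\to N'$. The composite $P_1\to P_0\to N'$ is annihilated by $H$, so it is zero. Hence $g=fq$ for some $f\colon N\to N'$. Since $Hq$ is an epimorphism, $Hf=\varphi$.
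\end{proof}

This brings us to the solution of the Problem.

\begin{Thm}\label{thm:rosicky}
Let $X$ be a variety over a field $K$.
\begin{enumerate}
\item If $\dim X\ge2$, then $\Der X$ has a Rosick\'y functor if and only if $K$ is countable.
\item If $X$ is regular, then $\Der X$ has a Rosick\'y functor if and only if $\dim X\le1$ or $K$ is countable.
\end{enumerate}
Moreover, none of the following compactly generated categories has a Rosick\'y functor:
\begin{enumerate}
\item[(3)] $\Der Z$, for a commutative noetherian ring $Z$ having a prime of height at least two with uncountable residue field;
\item[(4)] the derived category of the Beilinson algebra of $\mathbb P^2$ over an uncountable field;
\item[(5)] $\StMod K\Gamma$, for an uncountable field $K$ of characteristic $p$ and a finite group $\Gamma$ of $p$-rank at least three.
\end{enumerate}
\end{Thm}

\begin{proof}
In all the negative cases the big dimension is at least two, by Theorems~\ref{thm:noetherian}, \ref{thm:varieties} and~\ref{thm:groups} and Example~\ref{ex:beilinson}. So Lemma~\ref{lem:rosicky} applies. If $K$ is countable, then $\Der X^c$ has a countable skeleton. In that case $H_{\aleph_0}$ is full by~\cite[\S5]{Nee3}, and so it is a Rosick\'y functor. The remaining case is Proposition~\ref{prop:curves}.
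\end{proof}

Case (3) includes $K[x,y]$ and $K[\![x,y]\!]$ for uncountable $K$. It also includes $K[\![x,y,z]\!]$ for every field $K$, by means of the prime $(x,y)$.

We can say precisely how much information the functors $H_\lambda$ lose over a regular affine variety. Recall that a morphism is a \emph{$\lambda$-phantom} if $H_\lambda$ annihilates it. The answer turns out not to depend on $\lambda$.

\begin{Cor}\label{cor:phantoms}
Let $Z$ be a regular algebra of finite type and dimension $d\ge1$ over a field $K$, and put $n=\min(d,t(K)+1)$. For every infinite regular cardinal $\lambda$, some composite of $n$ $\lambda$-phantoms in $\Der Z$ is nonzero, and every composite of $n+1$ of them is zero.
\end{Cor}

\begin{proof}
Put $\T=\Der Z$, and let $\T^\lambda$ be the essentially small subcategory of $\lambda$-compact objects. By~\cite[\S3]{Chr}, all composites of $m$ $\lambda$-phantoms vanish if and only if $\T=\gen{\Add\T^\lambda}m$. This fails for $m=n$ by Theorem~\ref{thm:varieties}. If $n=t(K)+1$, it holds for $m=n+1$ by Proposition~\ref{prop:upper}(1). If $n=d$, it holds for $m=n+1$ because $Z$ has global dimension $d$, which gives $\T=\gen{\Add Z}{d+1}$ by~\cite[\S8]{Chr}.
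\end{proof}

The problem of Rosick\'y solved in~\cite{BS} asked for a cardinal $\lambda$ such that the $\lambda$-pure global dimension is at most one. Over $\mathbb C[x,y]$, the answer stays negative when the modules with fewer than $\lambda$ generators are replaced by an arbitrary set of modules, even if no purity is demanded of the resolutions.

\begin{Cor}\label{cor:modules}
Let $K$ be a field, $Z=K[x_1,\dots,x_d]$ with $d\ge1$, and $n=\min(d,t(K)+1)$. For every set $\ES$ of $Z$-modules there is a $Z$-module $M$ which admits no exact sequence
\[
0\la P_{n-1}\la\cdots\la P_0\la M\la0
\]
in which each $P_i$ is a summand of a direct sum of modules from $\ES$.
\end{Cor}

\begin{proof}
Such a sequence places $M$ in $\gen{\Add\ES}n$. Apply Theorem~\ref{thm:lower} with $k=K[x_{n+1},\dots,x_d]$, $\Omega\subseteq K$, $L=R=Z$ and $G=\bigoplus_{N\in\ES}N$.
\end{proof}

\begin{Rem}
All the categories in Theorem~\ref{thm:rosicky} are compactly generated, so they and their duals satisfy Brown representability~\cite[Chapter 8]{Nee}. Our results show that the hypothesis in Neeman's criterion~\cite{Nee2} is far from necessary, and that no change of generators can secure it.
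\end{Rem}

\begin{Rem}
One of the rings studied in~\cite{BS} is not covered by our method. For $Z=K[\![x,y]\!]$ with $K$ countable we only obtain $1\le\Dim\Der Z\le2$, and we do not know whether $\Der Z$ has a Rosick\'y functor. The ring is uncountable, but its only prime of height two has a countable residue field, so there are too few lines for Proposition~\ref{prop:nonzero}. More generally, we do not know whether $\T=\gen{\Add G}n$ always implies $\T=\gen{\Add\T^c}n$ when $\T$ is compactly generated. The proof of Corollary~\ref{cor:phantoms} shows that it does for regular affine varieties.
\end{Rem}

% ==============================================================================
\end{document}
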